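\documentclass[preprint,aps,pre]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Arbitrarily Many Vibrational Resonances in the Duffing Oscillator with Distributed Time-Delayed Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The accepted theory of the biharmonically driven Duffing oscillator with distributed delays allows at most two vibrational resonances in a double well and at most one in a single well, where the feedback can suppress it. We prove the response formula of that theory, for any delay distribution and under an explicit stability condition, when the amplitude $g$ of the force of high frequency $\Omega$ is of order $\Omega^2$. We then prove that the full equation obeys no such bound on the number of resonances. For either potential, any delay distribution and any feedback strength, the number of stable resonances of a weak signal tends to infinity with $\Omega$. The new peaks lie at $g$ of order $n^3\Omega^3$, $n$ being a large integer, and their heights stay positive as $\Omega\to\infty$. We obtain their line shape and show that the heights follow an inverse-square law in $n$, with a constant given in closed form.
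\end{abstract}
\maketitle

\section{Introduction}
A feedback loop whose lag is spread over a range of values is described by the term
\begin{equation}
 (G*x)(t)=\int_{[0,\infty)}x(t-\tau)\,G(\mathrm d\tau),
\end{equation}
where $G$ is a probability distribution. We write $\hat G(\lambda)=\int \mathrm e^{-\lambda\tau}G(\mathrm d\tau)$. Common choices are the gamma distribution, $\hat G=(1+\lambda)^{-p}$, the uniform (integrative) distribution, $\hat G=(1-\mathrm e^{-\alpha\lambda})/(\alpha\lambda)$, and a constant delay, $\hat G=\mathrm e^{-\alpha\lambda}$. In this paper $G$ is arbitrary.

In vibrational resonance, the response $Q$ to a weak signal of frequency $\omega$ passes through a maximum as one varies the amplitude $g$ of a second force of frequency $\Omega\gg\omega$ \cite{LM}. Separation of slow and fast motions explains the effect in the Duffing oscillator \cite{Git,BL}, also with a constant delay \cite{JRS11}. Jeevarathinam, Rajasekar and Sanju\'an \cite{JRS} applied this method to gamma distributed and integrative feedback. They found one or two resonances for a double well and at most one for a single well, and concluded that the feedback can remove the latter. The method remains the standard one \cite{Rev,Roy}. Averaging has been carried to high order without \cite{MS} and with \cite{SZ} delay, for a fast motion of bounded amplitude. Long sequences of peaks are known for other restoring forces, such as that of the pendulum \cite{RAS}.

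Two further lines of work are close to ours. First, the Duffing oscillator under one strong force shows recurring symmetry-breaking bifurcations. They have been computed numerically \cite{PL,JP}, and large forcing has been studied by asymptotic methods \cite{BS,ES}; see \cite{CF} for a related boundary value problem. Second, Wiesenfeld and McNamara \cite{WM} showed that a periodic orbit near a bifurcation amplifies small signals. These ideas suggest looking for vibrational resonance near symmetry breaking. They do not show that the critical mode couples to a slow signal, how strong the coupling is, or whether the response is stable under delayed feedback. Our goal is to settle these questions with proofs.

In Sec.~II we derive the response about a fast periodic orbit, with an error bound, and recover the formula of \cite{JRS} as a special case. In Sec.~III we apply it to orbits whose amplitude is of order $\Omega$ and obtain the main result, statements (i)--(iii) of Sec.~III\,B. Section~IV gives conclusions and limitations. The appendices prove the required properties of the fast orbits. No numerical simulation is used.

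\section{Duffing Oscillator with an Arbitrary Distribution of Delays}
We study
\begin{equation}\label{main}
 \ddot x+d\dot x+\omega_0^2x+\beta x^3+\gamma\,G*x=f\cos\omega t+g\cos\Omega t ,
\end{equation}
with $d,\beta,\omega>0$ and with $\omega_0^2$ and $\gamma$ of either sign. A \emph{response} is an almost periodic solution, and its amplitude is, as usual,
\begin{equation}
 Q=\frac2f\left|\lim_{t_1\to\infty}\frac1{t_1}\int_0^{t_1}x(t)\,\mathrm e^{-\mathrm i\omega t}\,\mathrm dt\right| .
\end{equation}
We call it \emph{stable} if a uniformly small change of the history on $t\le0$ and of $\dot x(0)$ produces a deviation that stays small and tends to zero. Multiplying $x$, $f$ and $g$ by $\sqrt\beta$ leaves $Q$ unchanged, so we put $\beta=1$ in the proofs. The fast phase is $s=\Omega t+\pi/2$, so that $\cos\Omega t=\sin s$, and $\langle\cdot\rangle$ is the mean over $s$.

\subsection{Response Amplitude about a Fast Periodic Orbit}
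Let $x_0$ solve Eq.~(\ref{main}) with $f=0$ and be $2\pi$-periodic in $s$. Put $q=3x_0^2/\Omega^2$. We consider families of such orbits, with $\Omega\to\infty$, that have three properties.

\noindent(a) For some real $\Lambda$, the Hill equation $y_{ss}+(q-\Lambda)y=0$ has solutions $P(s)$ and $\theta sP(s)+r(s)$ of Wronskian $1$, where $P$ and $r$ are $2\pi$-periodic and $\theta>0$. The quantities $P$, $r$, $\theta$ and $\Omega^2\Lambda$ are bounded.

\noindent(b) Either $x_0$ is bounded, or $x_0=\Omega u(s)$ with $u$ bounded, $u(s+\pi)=-u(s)$, and $P$, $r$ of period $\pi$.

For the third property define
\begin{subequations}\label{defs}
\begin{align}
 &c=\theta\langle P\rangle^2,\qquad \varrho=\theta\langle P^2\rangle,\qquad
 \sigma=\omega_0^2+\Omega^2\Lambda-d^2/4,\qquad \kappa=d^2/4+\varrho\sigma,\\
 &G_\Omega(\mathrm d\tau)=\theta\,\langle P(s)P(s-\Omega\tau)\rangle\,G(\mathrm d\tau),\qquad
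 D(\lambda)=\lambda^2+d\lambda+\kappa+\gamma\hat G_\Omega(\lambda).
\end{align}
\end{subequations}
The total variation of $G_\Omega$ is at most $\varrho$.

\noindent(c) $1/D$ is the Laplace transform of a function whose norm in $L^1(0,\infty)$ is bounded.

We shall show that, for large $\Omega$ and for $f$ below a threshold independent of $\Omega$, there is a stable response near $x_0$ with
\begin{equation}\label{Q}
 Q=\frac{c}{|D(\mathrm i\omega)|}+O(\Omega^{-1}+f).
\end{equation}
The constants depend on $G$ only through the bounds in (a)--(c). The number $1/\varrho$ is the analogue of the effective mass at a band edge \cite{LK}.

We work with bounded continuous functions of $t$ and the supremum norm $\|\cdot\|$. The linearization of Eq.~(\ref{main}) about $x_0$ is
\begin{equation}
 L=(\partial_t+d/2)^2+\Omega^2(q-\Lambda)+B,\qquad By=\sigma y+\gamma\,G*y .
\end{equation}
Let $E=(\partial_t+d/2)^{-1}$ be causal convolution with $\mathrm e^{-dt/2}$. By (a) and variation of constants, the causal inverse of $L-B$ is exactly
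\begin{equation}\label{K}
 K=K_0+\Omega^{-1}(rEP-PEr),\qquad K_0=\theta PE^2P,
\end{equation}
where $P$ and $r$ act by multiplication. If $\zeta(s)$ is periodic with zero mean and has the periodic primitive $\zeta_1$, integration by parts gives
\begin{equation}\label{parts}
 E(\zeta Y)=\Omega^{-1}\left\{\zeta_1Y-E\left[\zeta_1(\dot Y+dY/2)\right]\right\}.
\end{equation}
In particular, the operator $E\zeta E$ has norm $O(\Omega^{-1})$.

We apply this to the oscillating parts of $P^2$ and of $P(s)P(s-\Omega\tau)$, uniformly in $\tau$, and obtain
\begin{equation}
 \mathcal N\equiv1+\theta EPBPE=1+E^2\bar B+O(\Omega^{-1}),\qquad
 \bar By=\varrho\sigma y+\gamma\,G_\Omega*y .
\end{equation}
Let $D^{-1}$ denote the convolution operator supplied by (c). The inverse of $1+E^2\bar B$ is $1-\bar BD^{-1}$, so $\mathcal N^{-1}$ is bounded for large $\Omega$. Direct multiplication shows that
\[
 (1+K_0B)^{-1}=1-\theta PE\mathcal N^{-1}EPB,\qquad
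 (1+K_0B)^{-1}K_0=\theta PE\mathcal N^{-1}EP .
\]
Since $K-K_0=O(\Omega^{-1})$, the operator $1+KB$ also has a bounded inverse, and
\begin{equation}\label{Linv}
 L^{-1}=(1+KB)^{-1}K=\theta PD^{-1}P+O(\Omega^{-1}).
\end{equation}
Using $D^{-1}=(1-\bar BD^{-1})E^2$ and Eq.~(\ref{parts}) once more, we find
\begin{equation}\label{lin}
 L^{-1}\cos\omega t=\theta\langle P\rangle P(s)\,\mathrm{Re}\,\frac{\mathrm e^{\mathrm i\omega t}}{D(\mathrm i\omega)}+O(\Omega^{-1}).
\end{equation}
The amplitude of this function at frequency $\omega$ is $c/|D(\mathrm i\omega)|+O(\Omega^{-1})$.

\subsection{Finite Signal Amplitude and Stability}
The function $x=x_0+y$ solves Eq.~(\ref{main}) if
\begin{equation}\label{fp}
 y=L^{-1}\left(f\cos\omega t-3x_0y^2-y^3\right).
\end{equation}
Because $x_0$ may be of order $\Omega$, we use the norm
\[
 \|y\|_*=\inf\left\{\|Y\|+\|\dot Y\|+\Omega\|z\|:\ y=PY+z\right\}.
\]
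It satisfies $C^{-1}\|y\|\le\|y\|_*\le\Omega\|y\|$, where $C$ denotes a constant independent of $\Omega$. Equation~(\ref{K}) gives $\|Kh\|_*\le C\|h\|$. Therefore $(1+KB)^{-1}=1-KB(1+KB)^{-1}$ is bounded in the new norm as well. We also have
\begin{equation}\label{bil}
 \|K(x_0y\tilde y)\|_*\le C\|y\|_*\|\tilde y\|_* .
\end{equation}
This is immediate for bounded $x_0$. In the other case of (b), $x_0y\tilde y$ equals $\Omega uP^2Y\tilde Y$ plus a term that is bounded uniformly in $\Omega$. The functions $uP^3$ and $urP^2$ change sign under $s\to s+\pi$ and so have zero mean. When Eq.~(\ref{K}) is applied, Eq.~(\ref{parts}) therefore cancels the factor $\Omega$, which proves Eq.~(\ref{bil}).

It follows that Eq.~(\ref{fp}) is a contraction on a ball of radius $O(f)$, for $f$ small independently of $\Omega$. It preserves almost periodicity, and its fixed point is $y=fL^{-1}\cos\omega t+O(f^2)$. Together with Eq.~(\ref{lin}) this proves Eq.~(\ref{Q}). The fixed point, and hence $Q$, is continuous in $g$ whenever $x_0$ and the data in (a) are.

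To prove stability, fix $\Omega$. The linearization about $x$ is $L_x=L+6x_0y+3y^2$, and by Eq.~(\ref{bil}) it is inverted by a Neumann series. Thus $L_x^{-1}$ is a norm limit of sums of products of bounded multiplications and causal convolutions with finite measures. It therefore preserves the space $\mathcal C_0$ of continuous functions that vanish for $t\le0$ and as $t\to+\infty$.

Let $z$ be the deviation caused by a small change of the initial data. Let $\tilde z$ be $z$ times a smooth cutoff equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then
\[
 L_x\tilde z=-3x\tilde z^2-\tilde z^3+e ,
\]
where $e$ is small and is determined by $z$ on $t\le1$. Moreover $e\in\mathcal C_0$, because the tail of $G$ tends to zero. By contraction this equation has a small solution in $\mathcal C_0$. By uniqueness for the initial value problem that solution is $\tilde z$. Hence the response is stable.

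\subsection{Resonance Analysis for $g$ of Order $\Omega^2$}
Fix $g/\Omega^2$ and write $x_0=X+\psi(s)$, with $X$ constant and $\langle\psi\rangle=0$. The zero-mean part of Eq.~(\ref{main}) is solved by contraction, giving $\psi=-(g/\Omega^2)\sin s+O(\Omega^{-1})$. The mean part becomes
\[
 (C_1+\gamma)X+X^3=O(\Omega^{-1}),\qquad C_1=\omega_0^2+3g^2/(2\Omega^4).
\]
Each simple root $X^*$ of the left side thus gives a bounded periodic orbit.

Here $q=O(\Omega^{-2})$. Perturbing the constant eigenfunction of $\partial_s^2$ gives $\Lambda=\langle q\rangle+O(\Omega^{-4})$, while $P-1$, $\theta-1$ and $r$ are $O(\Omega^{-2})$. So (a) and (b) hold, and $\kappa=\omega_{\mathrm r}^2+O(\Omega^{-1})$ with $\omega_{\mathrm r}^2=C_1+3X^{*2}$. Suppose that
\begin{equation}\label{stab}
 \lambda^2+d\lambda+\omega_{\mathrm r}^2+\gamma\hat G(\lambda)\ne0\qquad\text{for }\mathrm{Re}\,\lambda\ge0 .
\end{equation}
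The Paley--Wiener theorem \cite{GLS} states that, if $k\in L^1(0,\infty)$ and $1+\hat k\neq0$ on this half-plane, then $(1+\hat k)^{-1}-1$ is the transform of an $L^1$ function. We apply it to the left side of Eq.~(\ref{stab}) divided by $(\lambda+d/2)^2$. A Neumann series absorbs the $O(\Omega^{-1})$ corrections, and (c) follows. With $a+\mathrm ib=\hat G(\mathrm i\omega)$, Eq.~(\ref{Q}) reads
\begin{equation}\label{old}
 Q=\left[(\omega_{\mathrm r}^2-\omega^2+\gamma a)^2+(d\omega+\gamma b)^2\right]^{-1/2}+O(\Omega^{-1}+f).
\end{equation}
This is the formula from which the resonances were counted in \cite{JRS}, now with an error bound and for every $G$. It is the case $P\simeq1$ of Eq.~(\ref{Q}).

\section{Strongly Driven Duffing Oscillator}
\subsection{Critical Orbits}
Put $g=A\Omega^3$ and $x_0=\Omega u(s)$. For $f=0$, Eq.~(\ref{main}) becomes
\begin{equation}\label{scaled}
 u''+u^3+\frac d\Omega u'+\frac1{\Omega^2}\left[\omega_0^2u+\gamma\int u(s-\Omega\tau)\,G(\mathrm d\tau)\right]=A\sin s .
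\end{equation}
For $\Omega=\infty$ we consider
\begin{equation}\label{limit}
 u''+u^3=A\sin s,\qquad u(0)=0,\quad u'(0)=v .
\end{equation}
The solution is odd. If $u'(\pi/2)=0$, it is also even about $\pi/2$, so that $u(s+\pi)=-u(s)$. We then call it a symmetric orbit.

Let $y_1$ and $y_2$ solve $y''+3u^2y=0$ with initial data $(1,0)$ and $(0,1)$. Define a continuous angle by $(y_1,-y_1')\propto(\cos\vartheta,\sin\vartheta)$ and $\vartheta(0)=0$, and put $\Theta(A,v)=\vartheta(\pi/2)$. We call a symmetric orbit \emph{critical of order $n$} if $\Theta=n\pi$. This means that $y_1'(\pi/2)=0$ and that $y_1$ has $n$ zeros in $(0,\pi/2)$.

At a critical orbit, $P=y_1$ is even and has period $\pi$. It is therefore a neutral mode that breaks the symmetry of $u$. The Wronskian gives $y_1(\pi/2)y_2'(\pi/2)=1$, and reflection about $\pi/2$ gives $y_2(\pi)=2y_2(\pi/2)y_2'(\pi/2)$ \cite{MW}. Hence $y_2=\theta sP+r$, where $r$ has period $\pi$ and
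\begin{equation}\label{theta}
 \theta=\frac{y_2(\pi)}\pi=\frac2\pi\,\frac{y_2(\pi/2)}{y_1(\pi/2)} .
\end{equation}

Appendix A shows that for every $n\ge1$ there is a critical orbit of order $n$, at some $A=A_n\ge0$, with the following property. The nearby symmetric orbits form a branch parametrized by $A$, and along it $\Theta-n\pi$ has an isolated zero at $A_n$ and changes sign. We fix one such orbit for each $n$ and set $c_n=\theta\langle P\rangle^2$ and $\varrho_n=\theta\langle P^2\rangle$. These numbers do not depend on any parameter of Eq.~(\ref{main}).

With $M_\mu=\int_0^{\pi/2}\sin^\mu s\,\mathrm ds$, we prove in Appendices B and C that, as $n\to\infty$,
\begin{equation}\label{law}
 A_n\sim\left(\frac{\pi n}{\sqrt3\,M_{1/3}}\right)^3,\qquad
 c_n\sim\frac{144\,M_{1/3}}{7\pi^4\,n^2},\qquad \varrho_n\to0 .
\end{equation}
Here $M_{1/3}=\sqrt\pi\,\Gamma(2/3)/[2\Gamma(7/6)]$. In particular, $\theta>0$ and $\langle P\rangle\ne0$ for all large $n$, so the critical mode does couple to the signal.

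\subsection{Resonance Analysis}
Let $\mathcal K=[\omega^2/2,\,3\omega^2/2]$. Let $\ell$ be the largest $L^1$ norm, for $\kappa\in\mathcal K$, of the impulse response of $\partial_t^2+d\partial_t+\kappa$. Taking $\kappa=\omega^2$ shows that $\ell\ge1/(d\omega)$. By Eq.~(\ref{law}), every sufficiently large $n$ satisfies
\begin{equation}\label{cond}
 A_n>0,\qquad c_n>0,\qquad |\gamma|\varrho_n<\min\left(1/\ell,\ \omega^2/2\right).
\end{equation}
Write the critical mode as $P=\sum_kP_k\mathrm e^{2\mathrm iks}$ and define
\begin{equation}\label{H}
 H_n=\theta\sum_k|P_k|^2\,\hat G\big(\mathrm i(\omega+2k\Omega)\big),\qquad |H_n|\le\varrho_n .
\end{equation}

Our main result, with $\beta$ restored, is the following. \emph{For each $n$ satisfying Eq.~(\ref{cond}) there are $\Omega_n$ and $f_n>0$ such that, for all $\Omega\ge\Omega_n$, all $0<f\le f_n$ and every delay distribution $G$, statements (i) and (ii) hold.} The terms $o(1)$ refer to $\Omega\to\infty$ at fixed $n$ and are uniform in $G$.

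\noindent(i) \emph{There is a closed interval of values of $g$, on which $g=(A_n+o(1))\Omega^3/\sqrt\beta$, where Eq.~(\ref{main}) has a stable response that depends continuously on $g$. Its amplitude is}
\begin{equation}\label{shape}
 Q=\frac{c_n}{\left|\kappa(g)-\omega^2+\mathrm id\omega+\gamma H_n\right|}+o(1)+O(f).
\end{equation}
\emph{The continuous function $\kappa(g)$ maps the interval onto $\mathcal K$, and its two ends to the two ends of $\mathcal K$.}

\noindent(ii) \emph{$Q$ attains its maximum in the interior of this interval, and the maximum exceeds both end values. Its height is}
\begin{equation}\label{height}
 Q_n=\frac{c_n}{d\omega+\gamma\,\mathrm{Im}\,H_n}+o(1)+O(f).
\end{equation}

\noindent(iii) \emph{Consequently, for any $N$ and any $d,\beta,\omega>0$, $\omega_0^2$ and $\gamma$, Eq.~(\ref{main}) has at least $N$ stable vibrational resonances at distinct values of $g$, for every $G$, whenever $\Omega$ is large and $f$ is small enough. The bound on $f$ does not depend on $\Omega$.}

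To prove these statements we first continue the orbit to finite $\Omega$. At the critical orbit both Floquet multipliers over the period $\pi$ equal $1$. Hence $\partial_s^2+3u^2$ is invertible on functions that change sign under $s\to s+\pi$. The extra terms in Eq.~(\ref{scaled}) preserve this class and have norm $O(\Omega^{-1})$ from $C^2$ to $C^0$, uniformly in $G$. The implicit function theorem gives a solution of Eq.~(\ref{scaled}) in this class for all $A$ in a fixed neighbourhood of $A_n$. It is continuous in $A$ and lies within $O(\Omega^{-1})$ of the symmetric branch of Eq.~(\ref{limit}).

Since $\theta\ne0$, zero is a simple eigenvalue of $\partial_s^2+3u^2$ on $\pi$-periodic functions at the critical orbit. It continues to an eigenvalue $\Lambda(A,\Omega)$. The eigenfunction $P$, normalized by $P(0)=1$, varies continuously with $u$, and so do $\theta$ and $r$.

For $\Omega=\infty$ this eigenfunction is even about $0$ and $\pi/2$. By Sturm comparison, $\Lambda(A,\infty)$ has the sign of $\Theta-n\pi$, so it changes sign at $A_n$. For any small fixed $\delta>0$, the values of $\kappa$ in Eq.~(\ref{defs}) at $A=A_n\pm\delta$ therefore tend to infinity with opposite signs as $\Omega\to\infty$. By continuity there is an interval of $A$, shrinking to $A_n$, on which $\kappa$ stays in $\mathcal K$ and passes from one end to the other.

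On this interval $\Omega^2\Lambda$ is bounded, so (a) and (b) hold. Since $\varrho\to\varrho_n$ and $|\gamma|\varrho_n\ell<1$, a Neumann series gives (c), uniformly in $G$. Also $c\to c_n$ and $\hat G_\Omega(\mathrm i\omega)=H_n+o(1)$. Equation~(\ref{Q}) now gives (i).

The leading term of Eq.~(\ref{shape}) is largest at $\kappa=\omega^2-\gamma\,\mathrm{Re}\,H_n$. By Eq.~(\ref{cond}), this point stays a fixed distance inside $\mathcal K$, and $d\omega+\gamma\,\mathrm{Im}\,H_n$ stays between positive constants. The maximum of the leading term thus exceeds its end values by a fixed margin. For large $\Omega$ and small $f$ the margin is greater than twice the error, which gives (ii). Since $A_n\to\infty$, we may choose $N$ admissible orders with distinct $A_n$, and (iii) follows.

Equations~(\ref{law}), (\ref{H}) and (\ref{height}) determine the positions and heights of the high-order peaks. Letting $\Omega\to\infty$ and $f\to0$ first, and then $n\to\infty$, we get
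\begin{equation}\label{final}
 g_{_{\mathrm{VR}}}^{(n)}\sim\frac1{\sqrt\beta}\left(\frac{\pi n\Omega}{\sqrt3\,M_{1/3}}\right)^3,
 \qquad
 Q_n\sim\frac{144\,M_{1/3}}{7\pi^4}\,\frac1{d\omega\,n^2}\approx\frac{0.273}{d\omega\,n^2}.
\end{equation}
Neither law contains $\omega_0^2$, $\gamma$ or $G$.

The peaks stand far above their surroundings. For fixed $A\ne A_n$ near $A_n$ we have $\Lambda(A,\infty)\ne0$, so $\partial_s^2+3u^2$ is invertible on $\pi$-periodic functions. The linear response to $\mathrm e^{\mathrm i\omega t}$ is then $\Omega^{-2}\mathrm e^{\mathrm i\omega t}$ times a bounded periodic function of $s$. Each peak therefore exceeds this background by a factor of order at least $\Omega^2$.

\subsection{Gamma Distributed and Integrative Feedback}
If $G$ has a density, the terms with $k\ne0$ in Eq.~(\ref{H}) vanish as $\Omega\to\infty$, by the Riemann--Lebesgue lemma. Thus $H_n\to c_n(a+\mathrm ib)$, and the limiting line shape is
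\begin{equation}\label{dens}
 Q=c_n\left[(\kappa-\omega^2+c_n\gamma a)^2+(d\omega+c_n\gamma b)^2\right]^{-1/2}.
\end{equation}
For gamma distributed feedback, $a+\mathrm ib=(1+\mathrm i\omega)^{-p}$. For integrative feedback, $a=\sin(\omega\alpha)/(\omega\alpha)$ and $b=-(1-\cos\omega\alpha)/(\omega\alpha)$. Equation~(\ref{old}) is the member of this family with $c_0=1$.

In the $n$th member the feedback acts with the reduced strength $c_n\gamma$. This explains why no fixed $\gamma$ can remove the high-order peaks. In particular, they occur in the single-well system with $\omega^2-\omega_0^2-\gamma a\le0$, the region in which the theory of \cite{JRS} gives no resonance.

\section{Conclusions}
We have obtained the response amplitude of the Duffing oscillator with any distribution of delays from a reduction that remains valid when the fast motion is strongly nonlinear. For $g$ of order $\Omega^2$ it proves the known formula. For $g$ of order $\Omega^3$ it yields an infinite family of further resonances, each present and stable once $\Omega$ is large enough. The bounds of two resonances for a double well and one for a single well therefore belong to the slow-motion approximation and do not hold for the equation of motion.

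The results have three limitations. We have no explicit values for the first admissible $n$, for $\Omega_n$ or for $f_n$, and Eq.~(\ref{final}) need not be accurate for small $n$. The stability is local, so different peaks may belong to different coexisting attractors, and a single sweep of $g$ need not visit them all. Finally, we do not claim that these are the only additional resonances.

\appendix
\section{Existence of the Critical Orbits}
We first show that $\Theta\to\infty$ as $\lambda=\max(|A|^{1/3},|v|^{1/2})\to\infty$. The function $W(z)=u(z/\lambda)/\lambda$ satisfies
\[
 W''+W^3=A\lambda^{-3}\sin(z/\lambda).
\]
Its energy $W'^2/2+W^4/4-A\lambda^{-3}W\sin(z/\lambda)$ changes at a rate at most $|A|\lambda^{-4}|W|$. By Gronwall's inequality, $W$ and its first three derivatives are bounded on $[0,\pi\lambda/2]$.

On unit subintervals of $[\pi\lambda/4,\pi\lambda/2]$, the integral of $W^2$ is bounded away from zero for large $\lambda$. Otherwise $W$, $W'$ and $W''$ would tend to zero on a sequence of such intervals. Then $A\lambda^{-3}\to0$, and the energy there would tend to zero. But in that case the initial energy is $1/2$ and its total change is $O(A\lambda^{-3})$, a contradiction.

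A half sine wave $\zeta$ on any subinterval of fixed, sufficiently large length therefore makes $\int(\zeta'^2-3W^2\zeta^2)\,\mathrm dz$ negative. By Sturm's theorem $y_1$ vanishes in each such subinterval, so $\Theta\to\infty$.

The function $\Phi(A,v)=u'(\pi/2)$ is analytic and odd. The function $\Theta$ is analytic and even, with $\Theta(0,0)=0$. Let $Z=\{\Phi=0\}$ and $Z_n=Z\cap\{\Theta=n\pi\}$; the latter is compact. On $Z_n$ we have $\partial_v\Phi=y_2'(\pi/2)\ne0$, so near each of its points $Z$ is an analytic graph over $A$.

By analyticity, any accumulation point of $Z_n$ is interior to an arc of such a graph contained in $Z_n$. This is impossible for an accumulation point with largest $A$. Hence $Z_n$ is finite.

Suppose that $\Theta-n\pi$ changes sign along $Z$ at no point of $Z_n$. Assign each point of $Z_n$ the sign found next to it. Then $Z$ splits by sign into disjoint closed symmetric sets $Z_-$ and $Z_+$, where $Z_-$ is compact and contains the origin. A small neighbourhood of $Z_-$ is a bounded symmetric open set containing the origin, and $\Phi$ has no zero on its boundary. By the Borsuk--Ulam theorem \cite{Dei}, an odd continuous real function must vanish on the boundary of such a planar set. This contradiction gives the required sign change. By symmetry we may take $A_n\ge0$.

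\section{Adiabatic Variables}
\subsection{Normal form}
Consider $U''+U^3=F(\xi)$, with Hamiltonian $\mathcal H=V^2/2+U^4/4-FU$ and $V=U'$. For frozen $F$ the potential has one well. Let $(\varphi,I)$ be its angle and action, with $\varphi=0$ at the right turning point. Write $\mathcal H=h_0(I,F)$, $\nu=\partial_Ih_0$ and $U=\mathcal U(I,\varphi,F)$. The angular mean of $\mathcal U$ is $\bar{\mathcal U}=-\partial_Fh_0$.

By scaling, $\nu$, $\mathcal U$ and $\bar{\mathcal U}$ are homogeneous of degree $1/3$ in $(I,F)$. The minimum of the well is nondegenerate for $F\neq0$. Hence, away from $(I,F)=(0,0)$, the functions $\nu>0$ and $\bar{\mathcal U}$ are smooth, and $\mathcal U$ is smooth in $(\sqrt I,\varphi,F)$ and equals $F^{1/3}$ at $I=0$.

For $F=1$, small oscillations obey $z''+3z+3z^2+z^3=0$. At amplitude $z_0$ their frequency is $\sqrt3+(3/8-5/4)z_0^2/\sqrt3$ to leading order \cite{LL}, and $I\simeq\sqrt3z_0^2/2$. Therefore, for $F>0$,
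\begin{equation}\label{nu}
 \nu_I(0,F)=-\tfrac7{12}F^{-2/3},\qquad \nu_F(0,F)=\tfrac1{\sqrt3}F^{-2/3}.
\end{equation}

When $F$ varies, the Hamiltonian in these variables is
\begin{equation}
 h_0+F'w,\qquad w=\nu^{-1}\int_0^\varphi(\mathcal U-\bar{\mathcal U})\,\mathrm d\varphi .
\end{equation}
Indeed, at fixed $(U,V)$ we have $\partial_FI=-(\mathcal U-\bar{\mathcal U})/\nu$, and $\partial_F\varphi=0$ at the turning point. The function $w$ is odd in $\varphi$ and so has zero mean.

Let $F\ge0$, fix a reference action $I_*>0$, and put
\[
 R=I_*+F,\qquad \eta=I_*^{-1/2}R^{-5/6}.
\]
Assume that $\eta$ is small and that $|F^{(i)}|\le C_iR^{1-i}$ for $i\ge1$. We write $\mathcal O(\epsilon)$ for a function that is bounded by a constant times $\epsilon(\xi)$, together with each derivative $I_*^{\,i}R^{\,l}\partial_I^i\partial_\varphi^j\partial_\xi^l$, for $I/I_*$ in a fixed neighbourhood of $1$. The Poisson bracket of $\mathcal O(\epsilon_1)$ and $\mathcal O(\epsilon_2)$ is $\mathcal O(\epsilon_1\epsilon_2/I_*)$. Homogeneity gives
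\begin{equation}\label{sym}
 \nu^{\pm1}=\mathcal O(R^{\pm1/3}),\quad \nu_I,\nu_F=\mathcal O(R^{-2/3}),\quad
 \mathcal U_\varphi,\ I_*\mathcal U_I=\mathcal O(I_*^{1/2}R^{-1/6}),\quad
 w=\mathcal O(I_*^{1/2}R^{-1/2}).
\end{equation}
In particular $F'w=\mathcal O(I_*R^{1/3}\eta)$.

We use the classical averaging step \cite{AKN}, keeping track of these weights. Suppose the Hamiltonian is $h_0+\tilde h(I,\xi)+\rho$, with $\tilde h=\mathcal O(I_*R^{1/3}\eta^2)$ and $\rho=\mathcal O(I_*R^{1/3}\eta^m)$. Let $\bar\rho$ be the angular mean of $\rho$, and let $\chi=\mathcal O(I_*\eta^m)$ be the zero-mean solution of $\nu\chi_\varphi=\rho-\bar\rho$.

The time-one map of $\chi$ at frozen $\xi$ moves $(\varphi,I/I_*)$ by $\mathcal O(\eta^m)$. It replaces $\rho$ by $\bar\rho$ plus two errors. The Poisson brackets contribute $\mathcal O(I_*R^{1/3}\eta^{m+1})$. The derivative $\chi_\xi$ contributes $\mathcal O(I_*\eta^m/R)$, which is no larger, because $R^{4/3}\eta=(R/I_*)^{1/2}\ge1$. In the first step $\bar\rho=0$.

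After nine steps we have canonical variables $(\phi,J)$, with $\phi-\varphi$ and $(J-I)/I_*$ of order $\mathcal O(\eta)$, and the Hamiltonian
\begin{equation}\label{nf}
 h(J,\xi)+\rho,\qquad h=h_0+\mathcal O(R^{-4/3}),\qquad \rho=\mathcal O(I_*R^{1/3}\eta^{10}).
\end{equation}

The construction respects two reflections. If $F$ is even about $\xi_1$, the Hamiltonian is invariant under $(\varphi,\xi)\to(-\varphi,2\xi_1-\xi)$, which reverses $V$. If $F$ is odd, it is invariant under $(\varphi,\xi)\to(\pi-\varphi,-\xi)$, which reverses $U$. In either case $\chi$ changes sign under the reflection, so each step commutes with it. Thus $J$ is even and $\phi$ is odd in $V$ at $\xi_1$, and $J$ is even in $U$ at $\xi=0$. This gives
\begin{equation}\label{refl}
 J_V=\phi_U=0\quad\text{at }\xi=\xi_1,\ V=0;\qquad\qquad J_U=0\quad\text{at }\xi=0,\ U=0 .
\end{equation}

\subsection{Oscillation after a zero of the force}
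We show that \emph{for every solution of $U''+U^3=\xi$ with $U(0)=0$, the action $I(\xi)$ lies between two positive constants for large $\xi$.}

Suppose $I(\xi_0)\ge\xi_0^{-4/3}$ for some sufficiently large $\xi_0$, and take $I_*=I(\xi_0)$. For $\xi\ge\xi_0$ we have $\eta\le R^{-1/6}$, so Eq.~(\ref{nf}) gives $|J'|\le CI_*\xi^{-4/3}$. Then $I/I_*$ stays near $1$ for all later times, as claimed.

Otherwise $I<\xi^{-4/3}$ for all large $\xi$. Then $U=\xi^{1/3}+O(\xi^{-5/6})$, $U'=O(\xi^{-1/2})$ and $U''=O(\xi^{-1/6})$. Consequently the function
\begin{equation}
 \mathcal E=\tfrac12U''^2+\tfrac32U^2U'^2-U',\qquad\text{which obeys}\quad \mathcal E'=3UU'^3,
\end{equation}
tends to zero. We derive a contradiction.

Let $\xi_a\ge0$ be the last zero of $U$. There $U'\ge0$, $U''=\xi_a$ and $U'''=1$, so $U''>0$ just afterwards. Since $U'\to0$, the function $U''$ has a first zero $\xi_b>\xi_a$. At that point $U^3=\xi_b$, and convexity gives $U\le\xi_bU'$. Thus $U^2U'\ge1$ there, and $\mathcal E(\xi_b)>0$.

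Because $U\to\infty$, there are arbitrarily large $\xi_c$ at which $U$ equals its maximum over $[\xi_b,\xi_c]$. Changing the integration variable to $y=U>0$ gives
\[
 \mathcal E(\xi_c)-\mathcal E(\xi_b)=\int3y\sum(\pm U'^2)\,\mathrm dy .
\]
The sum runs over the crossings of the level $y$, with $+$ for upward ones. Every downward crossing is followed by an upward one. Between the two, $U'^2/2$ increases by $\int\xi U'\,\mathrm d\xi=\int(y-U)\,\mathrm d\xi>0$. The sum is therefore nonnegative, and $\mathcal E(\xi_c)\ge\mathcal E(\xi_b)>0$. This contradicts $\mathcal E\to0$.

\section{Proof of Equation (\ref{law})}
\subsection{Scaling}
Since $\Theta$ is continuous, $|(A_n,v_n)|\to\infty$. We drop the index $n$. Let $I_0$ be the action of the point $(0,v)$ at zero force, and put
\[
 T=(A+I_0)^{1/4}\to\infty,\qquad \xi=Ts,\qquad u=TU,\qquad \xi_1=\pi T/2 .
\]
Then $U''+U^3=F$, with $F=AT^{-3}\sin(\xi/T)$ and $I(0)=T-AT^{-3}$. It suffices to prove Eq.~(\ref{law}) along subsequences of two types.

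\noindent\emph{Case 1:} $I(0)\to\infty$. We set $\xi_0=0$ and $I_*=I(0)$.

\noindent\emph{Case 2:} $U'(0)$ converges. Then $F\to\xi$ on bounded intervals. We take a large fixed $\xi_0$ and set $I_*=I(\xi_0)$. By Appendix B\,2 and continuous dependence, for large $n$ the number $I_*$ lies between positive constants independent of $\xi_0$. In this case $o(1)$ refers to $n\to\infty$ followed by $\xi_0\to\infty$. The quantities in Eq.~(\ref{law}) do not depend on $\xi_0$.

In both cases, on $[\xi_0,\xi_1]$ the function $R$ is large, comparable to $I_*+\xi$, and at most $2T$. Moreover $|F^{(i)}|\le T^{1-i}$ and $\eta\le CR^{-5/6}$. Thus Eq.~(\ref{nf}) applies with $\rho=\mathcal O(I_*R^{-8})$, and $J=I_*(1+o(1))$ on the whole interval.

\subsection{Variational equation}
For a variation $(\delta\phi,\delta J)$ along the orbit, define
\[
 j=\delta J/I_*,\qquad k(\xi)=I_*\int_{\xi_0}^\xi h_{JJ}\,\mathrm d\xi,\qquad \psi=\delta\phi-kj .
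\]
Equations~(\ref{sym}) and (\ref{nf}) give $|k|\le CI_*R^{1/3}\le CR^{4/3}$. Only $\rho$ contributes to the derivative of $\mathbf z=(\psi,j)$, so
\[
 |\mathbf z'|\le CR^{-8}(1+|k|)^2|\mathbf z|\le CR^{-5}|\mathbf z| .
\]
Gronwall's inequality yields
\begin{equation}\label{gron}
 |\mathbf z(\xi)-\mathbf z(\xi_1)|\le CR(\xi)^{-4}\,|\mathbf z(\xi_1)| .
\end{equation}

Let $Y_1$ and $Y_2$ be the variations of $U$ with initial data $(1,0)$ and $(0,1)$, so that $y_1=Y_1$ and $y_2=Y_2/T$. Denote the values of $\mathbf z$ for these variations at $\xi_1$ by $(\psi_1,j_1)$ and $(\psi_2,j_2)$, and put $k_1=k(\xi_1)$. Criticality means $Y_1'(\xi_1)=0$. With Eq.~(\ref{refl}) and the Wronskian we get
\begin{equation}\label{end}
 \psi_1=-k_1j_1,\qquad \frac{Y_2(\xi_1)}{Y_1(\xi_1)}=\frac{j_2}{j_1},\qquad I_*(\psi_1j_2-\psi_2j_1)=1 .
\end{equation}
In particular $j_1\ne0$.

In Case 1, Eq.~(\ref{refl}) gives $j(0)=0$ for $Y_1$. Then Eq.~(\ref{gron}) implies $1\le CI_*^{-4}(1+|k_1|)$. Since $|k_1|\le CI_*T^{1/3}$, we obtain $I_*\le CT^{1/9}$. So in both cases
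\begin{equation}\label{small}
 I_*/T\to0,\qquad A\sim T^4 .
\end{equation}
Homogeneity, Eq.~(\ref{nu}) and dominated convergence, with majorant $C\sin^{-2/3}s$, now give
\begin{equation}\label{twist}
 k_1=-\left(\tfrac7{12}+o(1)\right)M_{-2/3}I_*T^{1/3},\qquad
 I_*\int_{\xi_0}^{\xi_1}\nu_F\,\mathrm d\xi=\left(\tfrac1{\sqrt3}+o(1)\right)M_{-2/3}I_*T^{1/3}.
\end{equation}
Thus $|k_1|\to\infty$ and $|k|\le C|k_1|$. For $Y_1$, Eq.~(\ref{gron}) becomes
\begin{equation}\label{Y1}
 j(\xi)=-\psi_1/k_1+O(R^{-4}|\psi_1|),\qquad |\delta\phi(\xi)|\le C|\psi_1| .
\end{equation}

The product $I_*\psi_1\psi_2$ stays bounded as $n\to\infty$. In Case 2 this follows from Eq.~(\ref{gron}) and continuous dependence up to $\xi_0$. In Case 1, scaling shows that the two initial vectors $\mathbf z(0)$ are $O(I_*^{-1/3})$ and $O(I_*^{-2/3})$, and Eq.~(\ref{gron}) applies again. Equation~(\ref{end}) therefore gives
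\begin{equation}\label{ratio}
 \frac{Y_2(\xi_1)}{Y_1(\xi_1)}=\frac{-k_1+I_*\psi_1\psi_2}{I_*\psi_1^2}
 =\left(\tfrac7{12}+o(1)\right)\frac{M_{-2/3}T^{1/3}}{\psi_1^2}.
\end{equation}

\subsection{Mean of the critical mode}
By Eq.~(\ref{sym}), in the new variables $U=\mathcal U(J,\phi,F)+\mathcal O(R^{-1})$. Its angular mean $m(J,\xi)$ satisfies $I_*m_J=-I_*\nu_F+\mathcal O(R^{-1})$. Define zero-mean functions $S_0,\dots,S_6$ by
\[
 h_J\,\partial_\phi S_0=U-m,\qquad h_J\,\partial_\phi S_{i+1}=-\partial_\xi S_i .
\]
Each step gains a factor $R^{-4/3}$. Their sum is $S=w+\mathcal O(R^{-4/3})$, and along every trajectory in the domain of the normal form
\[
 U=m+\frac{\mathrm dS}{\mathrm d\xi}+\mathcal O(R^{-8}).
\]
We linearize this identity, integrate it, and use Eq.~(\ref{Y1}):
\begin{equation}\label{meanid}
 \int_{\xi_0}^{\xi_1}Y_1\,\mathrm d\xi=\int_{\xi_0}^{\xi_1}I_*m_J\,j\,\mathrm d\xi
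 +\Big[S_\phi\,\delta\phi+I_*S_J\,j\Big]_{\xi_0}^{\xi_1}+o(\psi_1).
\end{equation}

The boundary term is $o(\psi_1)$. Indeed, $I_*S_J$ is bounded, $j=o(\psi_1)$, and $\delta\phi(\xi_1)=0$. At $\xi_0$ we have $S_\phi=(\mathcal U-\bar{\mathcal U})/\nu+o(1)$. This is $o(1)$ in Case 1 because $U(0)=0$ and $\bar{\mathcal U}(J,0)=0$. In Case 2 it is $o(1)$ because $w_\varphi=O(\xi_0^{-1/2})$.

In the first integral on the right of Eq.~(\ref{meanid}), the error in Eq.~(\ref{Y1}) contributes at most $C|\psi_1|\int R^{1/3-4}\,\mathrm d\xi=o(\psi_1)$. The term $\mathcal O(R^{-1})$ in $I_*m_J$ contributes a further $O(|\psi_1|\ln T/|k_1|)=o(\psi_1)$. What remains is $(\psi_1/k_1)\,I_*\int\nu_F\,\mathrm d\xi$.

In Case 2 we must also treat $[0,\xi_0]$. The variation of the energy, $\delta\mathcal H=U'Y_1'+(U^3-F)Y_1$, vanishes at $\xi=0$ and has derivative $-F'Y_1$. It also equals $\nu\,\delta I$. Hence
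\[
 \left|\int_0^{\xi_0}F'Y_1\,\mathrm d\xi\right|
 \le C\xi_0^{1/3}\left(|k_1|^{-1}+\xi_0^{-5/6}\right)|\psi_1|=o(\psi_1).
\]
On this interval $F'\to1$ uniformly, and integration backwards from $\xi_0$ gives $|Y_1|\le C(\xi_0)|\psi_1|$. So the integral of $Y_1$ itself is also $o(\psi_1)$. With Eq.~(\ref{twist}) we conclude that, in both cases,
\begin{equation}\label{mean}
 \int_0^{\xi_1}Y_1\,\mathrm d\xi=-\left(\frac{4\sqrt3}7+o(1)\right)\psi_1 .
\end{equation}

\subsection{The three limits}
We have $\langle P\rangle=\xi_1^{-1}\int_0^{\xi_1}Y_1\,\mathrm d\xi$. When Eqs.~(\ref{theta}), (\ref{ratio}) and (\ref{mean}) are combined, the unknown $\psi_1$ cancels:
\begin{equation}\label{cA}
 c_n\sim\frac2{\pi T}\cdot\frac7{12}M_{-2/3}T^{1/3}\cdot\frac4{\pi^2T^2}\cdot\frac{48}{49}
 \sim\frac{32\,M_{-2/3}}{7\pi^3}\,A_n^{-2/3}.
\end{equation}

For fixed $\xi_0$, Eqs.~(\ref{sym}) and (\ref{Y1}) and the bound on $[0,\xi_0]$ give $|Y_1|\le CI_*^{1/3}|\psi_1|$. Hence $\varrho_n\le C(I_*/T)^{2/3}\to0$.

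Finally, Eq.~(\ref{small}) and homogeneity show that $u/A^{1/3}\to\sin^{1/3}s$ uniformly on $[0,\pi/2]$. Counting the zeros of $y_1$ by Sturm comparison on finer and finer partitions gives $\pi n\sim\sqrt3\,M_{1/3}A_n^{1/3}$. This is the first relation in Eq.~(\ref{law}). We insert it in Eq.~(\ref{cA}) and use
\[
 M_{-2/3}M_{1/3}=\frac{\pi\,\Gamma(1/6)}{4\,\Gamma(7/6)}=\frac{3\pi}2 .
\]
The result is $c_n\sim144M_{1/3}/(7\pi^4n^2)$, which completes the proof.

\end{document}
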